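\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\def\reals{{\mathbb R}}
\def\E{{\mathbb E}}
\def\prob{{\mathbb P}}
\def\normal{{\sf N}}
\def\sT{{\sf T}}
\def\id{{\rm I}}
\def\bX{{\mathbf X}}
\def\htheta{\widehat{\theta}}
\def\hh{\widehat{h}}
\def\tg{\widetilde{g}}
\def\<{\langle}
\def\>{\rangle}

\title{High Dimensional Robust M-Estimation:\\
Asymptotic Variance via a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Donoho and Montanari (arXiv:1310.7320) proved that a regression M-estimator with
Gaussian design carries an extra Gaussian noise when the number of parameters is
proportional to the number of observations, and they determined its variance.
Their proof goes through approximate message passing (AMP) and rests on general
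state evolution theorems.

We give a short proof under the same hypotheses. After a negligible perturbation
of the estimator, the extra noise is an explicit vector. Two changes of variables
and the Cauchy--Binet formula show that its density is at most a polynomial
factor times the standard Gaussian density. The asymptotic variance formula then
follows from the law of large numbers. A separate short argument proves from first
principles their theorem that AMP converges to the M-estimator.
\end{abstract}

\section{M-estimation with proportionally many parameters}

We observe a matrix $\bX\in\reals^{n\times p}$, with rows $X_1,\dots,X_n$, and a vector
$Y=\bX\theta_0+w$, where $w=(W_1,\dots,W_n)$ is noise. The unknown $\theta_0\in\reals^p$
is estimated by
\begin{equation}\label{eq:Mest}
\htheta=\arg\min_{\theta\in\reals^p}\sum_{i=1}^n\rho\big(Y_i-\<X_i,\theta\>\big).
\end{equation}
Our hypotheses are those of \cite[Section 4]{DM}.\footnote{Results of \cite{DM} are
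numbered as in the arXiv version.}
\begin{description}
\item[Loss.] $\rho$ is continuously differentiable, $\psi=\rho'$ is absolutely
continuous, and $m\le\psi'\le M$ almost everywhere, for some $0<m\le M<\infty$.
\item[Design.] The entries of $\bX$ are i.i.d.\ $\normal(0,1/n)$, and
$n/p\to\delta\in(1,\infty)$.
\item[Noise.] $W_1,W_2,\dots$ are independent copies of a variable $W\sim F_W$ with
$\E W^2<\infty$, and are independent of the designs.
\end{description}
We set aside the trivial case in which $\psi(W)=0$ almost surely.\footnote{In that case
$\htheta=\theta_0$ and the extra variance is zero. Also, AMP started within $o(\sqrt n)$ of
$\theta_0$ stays so at every fixed time, because its updates are Lipschitz.}
Throughout, $Z\sim\normal(0,1)$ is independent of $W$, scalar functions act on vectors
entrywise, and $\|\cdot\|$ is the Euclidean or the operator norm.

\subsection{The extra Gaussian noise}

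For fixed $p$, the asymptotic variance of $\htheta$ is governed by Huber's functional
$V(\psi,F_W)=\E\psi(W)^2/(\E\psi'(W))^2$. For proportional $p$, the variance of a
coordinate of $\htheta$ tends instead to
\begin{equation}\label{eq:Var}
V\big(\Psi(\,\cdot\,;b_*),\;F_W\star\normal(0,\tau_*^2)\big)=\delta\tau_*^2 .
\end{equation}
Here $\Psi$ is a regularized score, $\star$ denotes convolution, and $(\tau_*,b_*)$
solves two scalar equations, recalled in Section \ref{sec:score}.

El Karoui, Bean, Bickel, Lim and Yu \cite{EBBLY} found these equations heuristically.
Donoho and Montanari \cite{DM} proved the formula by analyzing an AMP algorithm, using the
state evolution theorems of \cite{BM,JM}. Under various hypotheses, other proofs have been
given by leave-one-out expansions \cite{EK}, by the convex Gaussian min-max theorem
\cite{TAH}, and by the Kac--Rice formula combined with random matrix asymptotics
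\cite{AMS}. Theorem \ref{thm:main} and Corollary \ref{coro:var} below recover the
characterization of $\htheta$ in \cite{DM}, including almost sure convergence,
without these tools.

\subsection{Proof strategy: a change of variables}

The proof has three steps.
\begin{itemize}
\item Set the gradient in \eqref{eq:Mest} equal to a small Gaussian vector instead of zero.
This hardly moves the estimator, and gives it an explicit density, which contains the
determinant of the Hessian.
\item Write the adjusted residuals as $w+sz$, where $s$ is the size of the estimation
error. Up to explicit factors, the expected Hessian determinant is one term in the
expansion of the Jacobian of the map that defines $z$. So the determinant never has to be
evaluated, and we find that $z$ has a density at most polynomially larger than that of
$\normal(0,\id_n)$.
\item Conclude that $z$ obeys the Gaussian law of large numbers. Two exact
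identities satisfied by $z$ become, in the limit, the two equations for $(\tau_*,b_*)$.
\end{itemize}

\subsection{Underlying tools}

The Gaussian linear perturbation, and the change of variables that gives the density of
the perturbed minimizer, are the `objective perturbation' of differential privacy
\cite{CMS,KST}; see \cite{DTZ} for the proportional regime. This density is a smoothed
form of the Kac--Rice formula, whose use for M-estimates is classical \cite{AFR}.

The closest earlier works are those of Maillard, Ben Arous and Biroli \cite{MBB} and of
Asgari, Montanari and Saeed \cite{AMS}. They apply the Kac--Rice formula to much more
general empirical risks, and the idea of locating the minimizer by a first moment bound
is taken from there. They evaluate the determinant through the limiting spectrum of the
Hessian, and arrive at a variational problem over probability measures. Our contribution
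is Lemma \ref{lem:density}, which replaces both steps by a finite-sample inequality.

Besides linear algebra, Stein's lemma and standard tail bounds, we use two textbook facts.
\begin{description}
\item[(F1)] If $\Phi:\reals^d\to\reals^d$ is Lipschitz and injective and $f\ge0$ is Borel,
then $\int f(\Phi(x))\,|\det\Phi'(x)|\,dx=\int_{\Phi(\reals^d)}f$ \cite[Section 3.3]{EG}.
\item[(F2)] If $G$ is $n\times p$ with i.i.d.\ $\normal(0,1)$ entries, then with probability
at least $1-2e^{-t^2/2}$ its singular values lie within $\sqrt p+t$ of $\sqrt n$
\cite[Corollary 5.35]{Ver}. We need only the order of magnitude.
\end{description}

\subsection{The role of AMP}

AMP plays no part in our characterization of $\htheta$. However, its convergence to
$\htheta$ \cite[Theorem 4.1]{DM} is of independent interest, so we prove it as well in
Section \ref{sec:AMP} and Appendix \ref{app:AMP}. That proof is a compact version of the
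conditioning method of Bolthausen \cite{Bol} and Bayati and Montanari \cite{BM}, in the
Gram--Schmidt form used by Lu \cite{Lu} and Reeves \cite{Ree}.

\section{Adjusted residuals and their density}

\subsection{The effective score}\label{sec:score}

For $b\ge0$, the map $r\mapsto r+b\psi(r)$ is an increasing bijection of $\reals$ with
slope between $1+bm$ and $1+bM$. Define $\Psi$ by
\begin{equation}\label{eq:Psi}
\Psi\big(r+b\psi(r);\,b\big)=b\,\psi(r).
\end{equation}
This is the effective score of \cite{DM}, namely the derivative of
$x\mapsto\min_r\{b\rho(r)+(r-x)^2/2\}$. It is nondecreasing in its first argument, with
Lipschitz constant at most $bM/(1+bM)$.

Let $r_0$ be the zero of $\psi$. If $x=r+b\psi(r)$, then $r$ lies between $r_0$ and $x$,
and $|r-r_0|\le|x-r_0|/(1+bm)$. Hence $|\Psi(x;b)|\le|x-r_0|$, and $\Psi$ extends
continuously to $\reals\times[0,\infty]$ with $\Psi(x;\infty)=x-r_0$.

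The equations for $(\tau_*,b_*)$ are
\begin{equation}\label{eq:FP}
\tau^2=\delta\,\E\,\Psi(W+\tau Z;b)^2,\qquad\qquad
\frac1\delta=\E\,\Psi'(W+\tau Z;b).
\end{equation}
The second forces $b>0$, and the first then forces $\tau>0$. The next lemma is a
direct form of the convexity behind the Hilbert space program of Bellec and Koriyama
\cite{BK}.

\begin{lemma}\label{lem:unique}
The system \eqref{eq:FP} has at most one solution in $(0,\infty)^2$.
\end{lemma}

\begin{proof}
For solutions $(\tau_j,b_j)$, $j=1,2$, put $U_j=\Psi(W+\tau_jZ;b_j)/\tau_j$ and
$r_j=W+\tau_j(Z-U_j)$. Then $\psi(r_j)=\tau_jU_j/b_j$ by \eqref{eq:Psi}. By \eqref{eq:FP}
and Stein's lemma, $\E U_j^2=\E ZU_j=1/\delta$. Therefore
\[
m\,\E(r_1-r_2)^2\le\E\big(\psi(r_1)-\psi(r_2)\big)(r_1-r_2)
=-\tau_1\tau_2\Big(\frac1{b_1}+\frac1{b_2}\Big)\Big(\frac1\delta-\E U_1U_2\Big)\le0,
\]
the last step by Cauchy--Schwarz. So $r_1=r_2$. This determines $\tau_j$ and $b_j$, since
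$\E(r_j-W)^2=\tau_j^2(1-1/\delta)$ and $\E\psi(r_j)^2=\tau_j^2/(\delta b_j^2)$.
\end{proof}

\subsection{A perturbed estimator}

In the rest of this section $w\in\reals^n$ is fixed and $2\le p\le n$. Put $k=p-1$,
$G=\sqrt n\,\bX$, and
\[
\Phi(x)=G^\sT\psi(w+Gx),\qquad x\in\reals^p .
\]
Almost surely $\Phi$ is the gradient of a strongly convex function, and thus a Lipschitz
bijection of $\reals^p$. Its zero is $\hh=(\theta_0-\htheta)/\sqrt n$. We draw
$\zeta\sim\normal(0,\id_p)$ independently of $G$, and work with
\[
h=\Phi^{-1}(\zeta),\qquad s=\|h\|,\qquad a=Gh/s .
\]
The following are functions of $(s,a)$:
\begin{equation}\label{eq:defs}
u=\psi(w+sa),\qquad \lambda=\sqrt{1+\|u\|^2},\qquad \beta=\frac{s\sqrt k}{\lambda},
\qquad z=a+\sqrt k\,\frac u\lambda .
\end{equation}
If $r=w+Gh$ is the vector of residuals, then $w+sz=r+\beta\psi(r)$. This is the vector of
\emph{adjusted residuals}, and $sz$ is the extra noise that it contains. By \eqref{eq:Psi},
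$\Psi(w+sz;\beta)=\beta u$. Since $\beta^2\lambda^2=ks^2$ and $\<sa,u\>=\<h,\zeta\>$, we get
\begin{equation}\label{eq:ident}
\|\Psi(w+sz;\beta)\|^2=ks^2-\beta^2,\qquad
\<sz,\Psi(w+sz;\beta)\>=ks^2-\beta^2+\beta\<h,\zeta\>.
\end{equation}
These two identities will turn into \eqref{eq:FP} once we know that $z$ behaves like a
Gaussian vector.

\subsection{The density bound}

Write $\phi_d$ and $\gamma_d$ for the standard Gaussian density and measure on $\reals^d$.

\begin{lemma}\label{lem:density}
The pair $(s,z)$ has a density on $(0,\infty)\times\reals^n$ that is at most
\[
2M\sqrt p\,\big(\|z\|+\sqrt p\,\big)^2\,\phi_n(z).
\]
\end{lemma}

\begin{proof}
\emph{The density of $(s,a)$.} Fix a Borel version of $\psi'$ with values in $[m,M]$.
Almost surely no row of $G$ vanishes, so $\Phi'(x)=G^\sT{\rm diag}(\psi'(w+Gx))\,G$ for almost
every $x$. By (F1), the density of $h$ given $G$ is $\phi_p(\Phi(x))\det\Phi'(x)$.
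Pass to polar coordinates in $x$. The law of $G$ is invariant under rotations of
$\reals^p$, so every direction contributes as much as the first coordinate axis.
Hence $(s,a)$ has density
\[
q(s,a)=\omega_p\,s^k\,\phi_n(a)\;\E_H\big[\phi_p(G^\sT u)\det(G^\sT DG)\big],
\qquad G=[\,a,\,H\,].
\]
Here $\omega_p=2\pi^{p/2}/\Gamma(p/2)$ is the area of the unit sphere,
$D={\rm diag}(\psi'(w+sa))$, and $H$ is an $n\times k$ standard Gaussian matrix. By a Schur
complement, $\det(G^\sT DG)\le(a^\sT Da)\det(H^\sT DH)$. Thus
\begin{equation}\label{eq:q}
q(s,a)\le\frac{\omega_p\,s^k}{(2\pi)^{p/2}}\;M\|a\|^2\;\phi_n(a)\,e^{-\<a,u\>^2/2}\;
\E_H\big[e^{-\|H^\sT u\|^2/2}\det(H^\sT DH)\big].
\end{equation}

\emph{The Jacobian of $a\mapsto z$.} Fix $s>0$. The map $u\mapsto u/\lambda$ is the
gradient of the convex function $\sqrt{1+\|u\|^2}$. Its derivative is $Q/\lambda$, where
\[
Q=\id-uu^\sT/\lambda^2=(\id+uu^\sT)^{-1}.
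\]
For two points $a,a'$, monotonicity of this gradient gives
$\<z-z',u-u'\>\ge\<a-a',u-u'\>\ge ms\|a-a'\|^2$. So $a\mapsto z$ is injective. It is also
Lipschitz, and its Jacobian is
\begin{equation}\label{eq:J}
J=\det(\id+\beta QD)=\sum_{S\subseteq\{1,\dots,n\}}\beta^{|S|}\det Q_{SS}\,\det D_{SS}.
\end{equation}
This is the expansion in principal minors, which factor because $D$ is diagonal. Every
term is nonnegative.

\emph{The expected determinant.} The weight $e^{-\|H^\sT u\|^2/2}$ turns the law of each
column of $H$ into $\lambda^{-1}$ times $\normal(0,Q)$. By Cauchy--Binet,
$\det(H^\sT DH)=\sum_{|S|=k}(\det H_S)^2\det D_{SS}$, where $H_S$ consists of the rows
indexed by $S$. A $k\times k$ standard Gaussian matrix has expected squared determinant
$k!$, so columns with law $\normal(0,Q)$ give $\E(\det H_S)^2=k!\det Q_{SS}$. Comparing with
the terms $|S|=k$ of \eqref{eq:J},
\begin{equation}\label{eq:det}
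\E_H\big[e^{-\|H^\sT u\|^2/2}\det(H^\sT DH)\big]
=\frac{k!}{\lambda^k}\sum_{|S|=k}\det Q_{SS}\det D_{SS}
\le\frac{k!\,J}{(\lambda\beta)^k}=\frac{k!\,J}{s^k\,k^{k/2}} .
\end{equation}

\emph{The Gaussian factor.} Expanding $\|z\|^2$ and using $\|u\|^2=\lambda^2-1$,
\[
\|a\|^2+\<a,u\>^2+k-\|z\|^2=\big(\<a,u\>-\sqrt k/\lambda\big)^2\ge0 .
\]
Hence $\phi_n(a)e^{-\<a,u\>^2/2}\le e^{k/2}\phi_n(z)$. Insert this and \eqref{eq:det} into
\eqref{eq:q}. The powers of $s$ cancel, and
\[
q(s,a)\le c_p\,M\|a\|^2\,\phi_n(z)\,J,\qquad
c_p=\frac{\omega_p\,k!\,(e/k)^{k/2}}{(2\pi)^{p/2}}
=\sqrt{\frac2\pi}\;\Gamma\Big(\frac k2+1\Big)\Big(\frac{2e}{k}\Big)^{k/2}.
\]
The last equality is the duplication formula, and Stirling's bound gives
$c_p\le\sqrt{2k}\,e^{1/(6k)}\le2\sqrt p$. Finally $\|a\|\le\|z\|+\sqrt p$, and the change of
variables (F1) from $a$ to $z$ absorbs $J$.
\end{proof}

By Cauchy--Schwarz, there is therefore an absolute constant $C$ such that
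\begin{equation}\label{eq:transfer}
\prob\big(s\le K,\ z\in\mathcal B\big)\le CKM\,n^{3/2}\,\gamma_n(\mathcal B)^{1/2}
\end{equation}
for every $K>0$ and every Borel set $\mathcal B\subseteq\reals^n$. As long as $s$ is bounded,
an event that is exponentially unlikely for a Gaussian vector is exponentially unlikely for $z$.

\section{Characterization of M-estimators}

For vectors of a common length proportional to $n$, write
$(v^1,\dots,v^d)\Rightarrow(V_1,\dots,V_d)$ if the empirical distribution of the points
$(v^1_i,\dots,v^d_i)$ converges to the law of $V=(V_1,\dots,V_d)$, weakly and with second
moments. This is convergence in the quadratic Wasserstein distance \cite[Theorem 6.9]{Vil},
so it survives perturbations of norm $o(\sqrt n)$. It implies that the empirical average of
$f_n$ tends to $\E f(V)$ whenever $f_n\to f$ locally uniformly, $f$ is continuous, and
$|f_n(x)|\le C(1+\|x\|^2)$. In particular, it covers the pseudo-Lipschitz test functions of
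\cite{DM}.

The following theorem is the main result; compare \cite[Corollary 4.4]{DM}. Its proof is in
Appendix \ref{app:main}.

\begin{thm}\label{thm:main}
The system \eqref{eq:FP} has exactly one solution $(\tau_*,b_*)\in(0,\infty)^2$. There are
$g\sim\normal(0,\id_p)$ and scalars $T_n$, with $T_n\to\tau_*$ almost surely, such that
$\htheta=\theta_0+\sqrt\delta\,T_n\,g$. Almost surely,
\[
\htheta-\theta_0\Rightarrow\sqrt\delta\,\tau_*Z,\qquad\qquad
Y-\bX\htheta\Rightarrow W+\tau_*Z-\Psi(W+\tau_*Z;b_*).
\]
In particular $\|\htheta-\theta_0\|^2/p\to\delta\tau_*^2$ almost surely.
\end{thm}

Formula \eqref{eq:Var} and its extension to correlated designs
\cite[Corollaries 4.2 and 4.7]{DM} follow.

\begin{coro}\label{coro:var}
$(a)$ Each coordinate $\htheta_i$ is unbiased, and all have the same variance, which
converges to the quantity \eqref{eq:Var}.

$(b)$ If the rows of $\bX$ are instead i.i.d.\ $\normal(0,\Sigma/n)$ with $\Sigma\succ0$,
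then $\htheta=\theta_0+\sqrt\delta\,T_n\,\Sigma^{-1/2}g$, with $T_n$ and $g$ as in Theorem
\ref{thm:main}.
\end{coro}

\begin{proof}
$(a)$ The equality in \eqref{eq:Var} is immediate from \eqref{eq:FP}. The law of
$\htheta-\theta_0=-\sqrt n\,\hh$ is rotation invariant, so it suffices to show that
$\|\hh\|^2$ is uniformly integrable for large $n$. Since $\Phi(\hh)=0$,
\[
m\|G\hh\|^2\le\<G\hh,\psi(w+G\hh)-\psi(w)\>=-\<G\hh,\psi(w)\>.
\]
Hence $m^2\|\hh\|^2\le(\|\psi(w)\|^2/n)\cdot n\|(G^\sT G)^{-1}\|$, and the two factors are
independent. The first is an average of i.i.d.\ integrable variables. By (F2), the second
is bounded outside an event of probability $e^{-cn}$. It is also at most
$n\,{\rm tr}(G^\sT G)^{-1}$, whose $L^2$ norm is $O(n)$ because each diagonal entry of
$(G^\sT G)^{-1}$ has the law of $1/\chi^2_{n-p+1}$. So both factors are uniformly
integrable, and so is their product.

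$(b)$ Apply Theorem \ref{thm:main} to the design $\bX\Sigma^{-1/2}$, for which the
estimator is $\Sigma^{1/2}\htheta$.
\end{proof}

\section{Convergence of AMP}\label{sec:AMP}

Let $\htheta^0$ be deterministic, with $\|\htheta^0-\theta_0\|^2/n\to\tau_0^2$. Let
$(\tau_t,b_t)_{t\ge0}$ be any sequence satisfying the state evolution equations
\begin{equation}\label{eq:SE}
\frac1\delta=\E\,\Psi'(W+\tau_tZ;b_t),\qquad\qquad
\tau_{t+1}^2=\delta\,\E\,\Psi(W+\tau_tZ;b_t)^2 .
\end{equation}
The algorithm of \cite{DM} starts from $y^{-1}=0$ and iterates\footnote{Using $n/p$ in
place of $\delta$ in the last update changes each iterate by $o(\sqrt n)$, which affects
nothing below.}
\begin{equation}\label{eq:AMP}
R^t=Y-\bX\htheta^t+y^{t-1},\qquad y^t=\Psi(R^t;b_t),\qquad
\htheta^{t+1}=\htheta^t+\delta\,\bX^\sT y^t .
\end{equation}

\begin{thm}\label{thm:AMP}
Almost surely, the following hold for every $t\ge0$.

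$(a)$ $(w,R^t)\Rightarrow(W,W+\tau_tZ)$ and
$\htheta^{t+1}-\theta_0\Rightarrow\sqrt\delta\,\tau_{t+1}Z$.

$(b)$ If $\tau_0=\tau_*$ and the algorithm is run with $b_t\equiv b_*$, then
\[
\lim_{n\to\infty}\frac1p\|\htheta^t-\htheta\|^2\le C\kappa^t,\qquad
\kappa=\frac{b_*M}{1+b_*M}<1,
\]
where the limit exists and $C$ does not depend on $t$.
\end{thm}

Part $(a)$ is \cite[Theorem 3.9]{DM} in the present setting. It allows any root $b_t$ of the
first equation in \eqref{eq:SE}, including the smallest one, which is the choice named there.
Part $(b)$ is \cite[Theorem 4.1]{DM} with a geometric rate; the proof in \cite{DM} also runs
the algorithm with $b_t\equiv b_*$. We prove both parts in Appendix \ref{app:AMP}.

\section{Discussion}

We close with three comments on the method.
\begin{enumerate}
\item The existence of $(\tau_*,b_*)$ comes out of the proof of Theorem \ref{thm:main}. An
argument based on AMP needs it as an input, in order to start the algorithm at equilibrium.
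\item Lemma \ref{lem:density} holds for every $w$ and all $2\le p\le n$, and the constant $m$
does not appear in the bound. It needs no continuity of $\psi'$, because the terms that involve
$\psi'$ are absorbed by the Jacobian before any limit is taken.
\item The proof relies on rotation invariance in $\reals^p$. It does not address non-Gaussian
designs or penalties such as the Lasso, for which the methods of \cite{BM,EK,TAH} remain the
appropriate ones.
\end{enumerate}

\appendix

\section{Proof of the characterization (Theorem \ref{thm:main})}\label{app:main}

We condition on the noise. By the strong law, we may assume that $w\Rightarrow W$. In particular
$\|\psi(w)\|^2/n$ has a positive finite limit. All almost sure statements below come from the
Borel--Cantelli lemma, so the joint law of the designs for different $n$ does not matter.

\paragraph{The perturbation is negligible.}
By (F2), there are constants $0<c<C$ such that, almost surely for all large $n$,
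\begin{equation}\label{eq:bilip}
cn\,\|x-x'\|\le\|\Phi(x)-\Phi(x')\|\le Cn\,\|x-x'\|\qquad\text{for all }x,x'\in\reals^p .
\end{equation}
We have $\Phi(\hh)=0$ and $\|\Phi(h)\|=\|\zeta\|=O(\sqrt n)$. Also
$\Phi(0)\sim\normal(0,\|\psi(w)\|^2\id_p)$, so $\|\Phi(0)\|/n$ tends to a positive constant.
Apply \eqref{eq:bilip} to the pairs $(h,\hh)$ and $(h,0)$. For a deterministic $K$, almost surely,
\begin{equation}\label{eq:apriori}
\|h-\hh\|=O(n^{-1/2}),\qquad\qquad 1/K\le s\le K\quad\text{for all large }n .
\end{equation}

\paragraph{The extra noise is Gaussian.}
Let $f:\reals^2\to\reals$ be bounded and Lipschitz, or let $f(x,y)=y^2$. For $\varepsilon>0$ put
\[
\mathcal B_n=\Big\{v\in\reals^n:\ \Big|\frac1n\sum_{i=1}^nf(w_i,v_i)-\E f(W,Z)\Big|>\varepsilon\Big\}.
\]
Since $w\Rightarrow W$, Hoeffding's inequality or the $\chi^2$ tail bound shows that
$\gamma_n(\mathcal B_n)$ is exponentially small in $n$. By \eqref{eq:transfer} and
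\eqref{eq:apriori}, almost surely $z\notin\mathcal B_n$ for all large $n$. Countably many pairs
$(f,\varepsilon)$ determine the convergence $\Rightarrow$. Hence, almost surely,
\begin{equation}\label{eq:LLN}
(w,z)\Rightarrow(W,Z).
\end{equation}

\paragraph{The two equations.}
Fix an outcome for which \eqref{eq:apriori}, \eqref{eq:LLN} and $\|\zeta\|=O(\sqrt n)$ hold. Take
any subsequence along which $(s,\beta)\to(\tau,b)\in[1/K,K]\times[0,\infty]$. By \eqref{eq:LLN}
and the continuity and linear growth of $\Psi$, the left sides of \eqref{eq:ident}, divided by $n$,
converge to
\[
\E\,\Psi(W+\tau Z;b)^2\qquad\text{and}\qquad
\tau\,\E\,Z\Psi(W+\tau Z;b)=\tau^2\,\E\,\Psi'(W+\tau Z;b),
\]
where the equality is Stein's lemma. The first identity in \eqref{eq:ident} shows that the first
limit is at most $\tau^2/\delta$. This rules out $b=\infty$, for which that limit would be
$\E(W-r_0+\tau Z)^2\ge\tau^2$. So $\beta$ stays bounded, and both right sides of \eqref{eq:ident},
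divided by $n$, converge to $\tau^2/\delta$. Thus $(\tau,b)$ solves \eqref{eq:FP}.

This proves that a solution exists. By Lemma \ref{lem:unique} it is unique, so
$(s,\beta)\to(\tau_*,b_*)$ along the whole sequence. By \eqref{eq:apriori}, $\|\hh\|\to\tau_*$.

\paragraph{Conclusion.}
Replacing $\bX$ by $\bX O$, with $O$ orthogonal, replaces $\hh$ by $O^\sT\hh$. So the direction of
$\htheta-\theta_0$ is uniform on the sphere. Multiplying it by an independent $\chi_p$ variable
gives $g\sim\normal(0,\id_p)$ with
\[
\htheta-\theta_0=\sqrt\delta\,T_n\,g,\qquad T_n=\sqrt{n/\delta}\;\|\hh\|/\|g\|\to\tau_* .
\]
The Gaussian tail bounds used for \eqref{eq:LLN} give $g\Rightarrow Z$ almost surely, and hence the
first limit in the theorem. Finally, $Y-\bX\htheta=w+G\hh$ is within $O(1)$ in norm of
$w+Gh=w+sz-\Psi(w+sz;\beta)$. The second limit therefore follows from \eqref{eq:LLN}. \qed

\section{Proof of the convergence of AMP (Theorem \ref{thm:AMP})}\label{app:AMP}

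Condition on the noise as before, and fix a horizon $T$. All limits are almost sure, and
$v\approx v'$ means $\|v-v'\|=o(\sqrt n)$. With $x^t=\theta_0-\htheta^t$, the iteration
\eqref{eq:AMP} reads
\begin{equation}\label{eq:rec}
R^t=w+\bX x^t+y^{t-1},\qquad\qquad x^{t+1}=x^t-\delta\,\bX^\sT y^t .
\end{equation}

\subsection{Splitting the design}

Apply Gram--Schmidt to $x^0,\dots,x^T$ and to $y^0,\dots,y^T$. This gives orthonormal vectors
$e_0,\dots,e_T$ spanning $\mathcal V\subseteq\reals^p$ and $f_0,\dots,f_T$ spanning
$\mathcal U\subseteq\reals^n$. If an iterate adds no new direction, choose one by a fixed measurable
rule from the earlier directions. Let $\eta_{ij}$, $0\le i,j\le T$, be new independent
$\normal(0,1/n)$ variables, and set
\[
g_t=\bX e_t+\sum_{i<t}\big(\eta_{it}-\<f_i,\bX e_t\>\big)f_i,\qquad
\tg_t=\bX^\sT f_t+\sum_{j\le t}\big(\eta_{tj}-\<f_t,\bX e_j\>\big)e_j .
\]
Reveal the products $\bX e_0,\bX^\sT f_0,\bX e_1,\bX^\sT f_1,\dots$ in this order. Each direction is
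determined by the products before it. By induction and rotation invariance, the block of $\bX$
orthogonal to the directions already used has, given the past, i.i.d.\ $\normal(0,1/n)$ entries.
The vectors $g_t,\tg_t$ keep the components that come from this block, and replace the known
components by unused variables $\eta_{ij}$. So they are all independent, with i.i.d.\
$\normal(0,1/n)$ entries.

Define the $n\times p$ matrices $A=\sum_jg_je_j^\sT$, $B=\sum_if_i\tg_i^\sT$ and
$\Delta=\sum_{i,j}\eta_{ij}f_ie_j^\sT$. Evaluating on the basis vectors gives
\begin{equation}\label{eq:split}
\bX x=(A+B-\Delta)x\quad(x\in\mathcal V),\qquad\qquad
\bX^\sT y=(A+B-\Delta)^\sT y\quad(y\in\mathcal U).
\end{equation}
Gaussian tail bounds give $\|\Delta\|\to0$ and $\|A\|,\|B\|=O(1)$. They also give
$(w,\sqrt n\,g_0,\dots,\sqrt n\,g_T)\Rightarrow(W,Z_0,\dots,Z_T)$ and
$(\sqrt n\,\tg_0,\dots,\sqrt n\,\tg_T)\Rightarrow(Z_0,\dots,Z_T)$, with the $Z_j$ independent
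standard normal variables, independent of $W$.

Now let $x\in\mathcal V$ and $y\in\mathcal U$, possibly random, satisfy $\|x\|^2/n\to\tau^2$ and
$\|y\|^2/n\to\sigma^2$. Then
\begin{align}
(w,Ax)&\Rightarrow(W,\tau Z), & A^\sT\Psi(w+Ax;b)&\approx\E\,\Psi'(W+\tau Z;b)\cdot x,\label{eq:A}\\
B^\sT y&\Rightarrow\sigma Z, & BB^\sT y&\approx y/\delta.\label{eq:B}
\end{align}
To check this, pass to a subsequence along which the finitely many coordinates of $x/\sqrt n$ and
$y/\sqrt n$ in the two bases converge, say $\<e_j,x\>/\sqrt n\to\alpha_j$. The two statements on the
left are then immediate, and the last statement follows from
$\<\tg_i,\tg_j\>\to\mathbf 1_{i=j}/\delta$. The $e_j$-coordinate of $A^\sT\Psi(w+Ax;b)/\sqrt n$ tends to
$\E\,Z_j\Psi(W+\sum_i\alpha_iZ_i;b)$. By Stein's lemma this is $\alpha_j\E\,\Psi'(W+\tau Z;b)$; if
$\tau=0$, both sides vanish.

\subsection{State evolution}

We show by induction on $t\le T$ that
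\begin{equation}\label{eq:ind}
\|x^t\|^2/n\to\tau_t^2,\qquad\qquad Bx^t\approx-y^{t-1}.
\end{equation}
For $t=0$ this holds because $Bx^0=\Delta x^0$. Assume it for $t$. Equations \eqref{eq:rec} and
\eqref{eq:split} give the first relation below. The second then follows from \eqref{eq:A} and
\eqref{eq:SE}, and the third from \eqref{eq:rec} and \eqref{eq:split} again:
\begin{equation}\label{eq:three}
R^t\approx w+Ax^t,\qquad A^\sT y^t\approx x^t/\delta,\qquad x^{t+1}\approx-\delta\,B^\sT y^t .
\end{equation}
Also $\|y^t\|^2/n\to\tau_{t+1}^2/\delta$ by \eqref{eq:A} and \eqref{eq:SE}. Now \eqref{eq:B} yields
\eqref{eq:ind} for $t+1$, and $-x^{t+1}\Rightarrow\sqrt\delta\,\tau_{t+1}Z$. Together with
$R^t\approx w+Ax^t$ and \eqref{eq:A}, this proves part $(a)$, since $T$ is arbitrary.

\subsection{Contraction}

Let $(\tau_t,b_t)\equiv(\tau_*,b_*)$. The function $\Psi(\,\cdot\,;b_*)$ is nondecreasing and
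$\kappa$-Lipschitz. For $t\ge1$, \eqref{eq:three} and \eqref{eq:B} therefore give, up to errors $o(n)$,
\[
\|x^{t+1}-x^t\|^2=\delta\,\|y^t-y^{t-1}\|^2
\le\delta\kappa\,\<y^t-y^{t-1},R^t-R^{t-1}\>=\kappa\,\|x^t-x^{t-1}\|^2 .
\]
So the first two expressions are at most $4\tau_*^2\kappa^tn+o(n)$.

By \eqref{eq:Psi} and \eqref{eq:AMP}, $y^t=b_*\psi(R^t-y^t)=b_*\psi(Y-\bX\htheta^t+y^{t-1}-y^t)$.
Since $\delta\bX^\sT y^t=x^t-x^{t+1}$,
\[
\|\bX^\sT\psi(Y-\bX\htheta^t)\|\le\frac{\|x^{t+1}-x^t\|}{\delta b_*}+M\|\bX\|\,\|y^t-y^{t-1}\| .
\]
By \eqref{eq:bilip}, applied to $x^t/\sqrt n$ and $\hh$, the left side is at least
$c\|\htheta^t-\htheta\|$. Hence
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\frac1p\|\htheta^t-\htheta\|^2\le C\kappa^t
\end{equation}
for $t\ge1$, and for $t=0$ by the triangle inequality.

It remains to see that the limit exists. By \eqref{eq:B}--\eqref{eq:three},
$\<x^0,x^{t+1}\>=o(n)$ and $\<x^{t+1},x^{t'+1}\>=\delta\<y^t,y^{t'}\>+o(n)$. Moreover
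$\<y^t,y^{t'}\>/n$ converges as soon as $\<x^t,x^{t'}\>/n$ does, because the argument for
\eqref{eq:A} shows that the limit law of $(w,Ax^t,Ax^{t'})$ depends only on the limiting Gram matrix
of $x^t$ and $x^{t'}$. By induction, $\|\htheta^t-\htheta^{t'}\|/\sqrt p$ converges for all $t,t'$.
Letting $t'\to\infty$ and using \eqref{eq:limsup} shows that $\|\htheta^t-\htheta\|/\sqrt p$ converges.
This proves part $(b)$. \qed

\end{document}
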